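\documentclass[a4paper]{jpconf}

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\bea}{\begin{eqnarray}}
\newcommand{\eea}{\end{eqnarray}}
\newcommand{\nn}{\nonumber}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\De}{\Delta}
\newcommand{\La}{\Lambda}
\newcommand{\ka}{\kappa}
\newcommand{\eps}{\epsilon}
\newcommand{\phit}{\varphi_T}
\newcommand{\phis}{\varphi_S}
\newcommand{\mean}[1]{\langle#1\rangle}
\newcommand{\diag}{\mathrm{diag}}
\renewcommand{\Re}{\mathrm{Re}}
\renewcommand{\Im}{\mathrm{Im}}
\def\cL{{\cal L}} \def\cM{{\cal M}}

\begin{document}
\title{LFV from Dipole Moments and Mixing Angles in Models with A4 Flavour Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study radiative lepton flavour violating transitions in the effective theory of the Altarelli-Feruglio model, with the flavour group enlarged to $A_4\times Z_3\times Z_4\times U(1)_{FN}$. The vacuum direction of the charged lepton flavon is left free and supersymmetry is not required. At leading order the rates of $\mu\to e\gamma$ and $\tau\to\mu\gamma$ are fixed by the leptonic dipole moments and by one column of the mixing matrix, with no unknown coefficient. No limit on $\theta_{13}$ follows. The measured solar angle gives instead the optimal lower bound $BR(\mu\to e\gamma)\geq1.1\times10^7\,|\delta a_\mu-(m_\mu/m_e)^2\delta a_e|^2$. For all mixing angles in their $3\sigma$ intervals, present data limit the muon electric dipole moment to about $2\times10^{-23}$ e\,cm. The order of the corrections is derived in a general and in a supersymmetric case.
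\end{abstract}


\section{Introduction}
The reactor angle is now well measured, and JUNO \cite{JUNO} has brought the uncertainty on $\sin^2\theta_{12}$ down to about two percent. Table \ref{table:data} collects the mixing parameters of a recent global fit \cite{Fit}.

\begin{table}[ht]
\caption{\label{table:data} Lepton mixing parameters for normal ordering, from \cite{Fit}.}
\begin{center}
\begin{tabular}{lcc}
\br
parameter & best fit $\pm1\sigma$ & $3\sigma$ interval\\
\mr
$\sin^2\theta_{12}$ & $0.3033^{+0.0057}_{-0.0056}$ & $0.2866-0.3208$\\[2mm]
$\sin^2\theta_{13}$ & $0.02212^{+0.00054}_{-0.00055}$ & $0.02046-0.02376$\\[2mm]
$\sin^2\theta_{23}$ & $0.546^{+0.017}_{-0.024}$ & $0.440-0.587$\\[2mm]
$\delta\ [^\circ]$ & $194^{+22}_{-20}$ & $133-352$\\
\br
\end{tabular}
\end{center}
\end{table}

At the best fit, the second column of the mixing matrix $U$ is
\beq
|U_{e2}|^2=0.297\qquad|U_{\mu2}|^2=0.386\qquad|U_{\tau2}|^2=0.317\;.
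\label{column}
\eeq
Models based on $A_4$, like the Altarelli-Feruglio (AF) model \cite{AF}, start from the Tri-Bimaximal (TB) pattern, in which the three numbers equal $1/3$. The error on $|U_{e2}|^2$ is only $0.006$, so a correction to this column is needed.

If there is new physics at a scale $M$ far below the flavour scale $\La$, the same symmetry also governs lepton flavour violating (LFV) transitions and the magnetic and electric dipole moments (MDMs and EDMs). This was studied by Feruglio, Hagedorn, Lin and Merlo \cite{FHLM,Merlo}. In the supersymmetric version of the AF model they obtained
\beq
BR(\mu\to e\gamma)=\frac{12\pi^3\alpha}{G_F^2m_\mu^4}(\delta a_\mu)^2
\left[|\tilde w^{(1)}|^2|u|^4+\frac{m_e^2}{m_\mu^2}|\tilde w^{(2)}|^2|u|^2\right]\;,
\label{old}
\eeq
where $\delta a_\mu$ is the new contribution to the muon anomaly, $u\sim\theta_{13}$ is the symmetry breaking parameter and $\tilde w^{(1,2)}$ are unknown numbers of order one. Without supersymmetry the bracket is of order $|u|^2$. From the value of $\delta a_\mu$ favoured at the time they inferred that $\theta_{13}$ is at most a few percent. Today $\theta_{13}\approx0.15$, and $\delta a_\mu=(38\pm63)\times10^{-11}$ is compatible with zero \cite{WP}.

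Later analyses considered explicit slepton spectra \cite{FHLM2}, models with a large reactor angle \cite{Lin,AFMS} and a low flavour scale \cite{HLS}. In each case the rates depend on unknown couplings. Two works are closer to ours. Pascoli and Zhou \cite{PZ} related the LFV decays mediated by light flavons to small shifts of the vacuum and to the resulting corrections to TB mixing. Their rates depend on the flavon spectrum. Kobayashi, Otsuka, Tanimoto and Yamamoto \cite{KOTY} considered a modular $A_4$ model in which the mass and dipole matrices are built from the same triplet. Expanding around the value $i$ of the modulus, they found LFV amplitudes of one chirality, proportional to differences between ratios of dipole and Yukawa couplings.

We use the same leading order structure as \cite{FHLM,KOTY}, enforced here by an extra Abelian charge. The new step is to solve it to all orders in the misalignment of the vacuum, and then to eliminate both the vacuum and the couplings in favour of observables. For vanishing EDMs, eq.(\ref{old}) is replaced at leading order (LO) by
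\beq
BR(\mu\to e\gamma)=\frac{12\pi^3\alpha}{G_F^2m_\mu^4}\,\frac{m_e^2}{m_\mu^2}
\left[\frac{1-|U_{\tau2}|^2}{3|U_{e2}|^2(1-|U_{e2}|^2)}-1\right]
\left(\delta a_\mu-\frac{m_\mu^2}{m_e^2}\delta a_e\right)^2\;,
\label{new}
\eeq
and the measured $|U_{e2}|$ keeps the square bracket away from zero. To our knowledge, neither this relation nor the resulting lower bound has been given before.

In section \ref{section:model} we define the model and derive its mixing pattern. In section \ref{section:EFT} we compute the dipole matrix and compare it with the data. Each section treats the general case first and the supersymmetric one afterwards. Section \ref{section:conclusions} contains our conclusions.


\section{The Extended Altarelli-Feruglio Model}
\label{section:model}

With $\om=e^{2\pi i/3}$, we introduce the orthonormal vectors
\beq
s_k=\frac{1}{\sqrt3}(1,\om^k,\om^{2k})^T\qquad(k=0,1,2)\;.
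\eeq
The generators of $A_4$ act on triplets as $S=2s_0s_0^\dagger-1$ and $T=\diag(1,\om^2,\om)$. The singlets contained in the product of two triplets are
\bea
(ab)&=&a_1b_1+a_3b_2+a_2b_3\nn\\
(ab)'&=&a_2b_1+a_1b_2+a_3b_3\\
(ab)''&=&a_3b_1+a_2b_2+a_1b_3\;.\nn
\eea
The fields are listed in table \ref{table:fields}. With respect to \cite{AF,Merlo} there is one more factor, $Z_4$, which acts on $\phit$ and on the lepton singlets. We also allow for the flavons $\xi'$ and $\xi''$ used in \cite{KL}, although our formulae for the rates do not require them.

\begin{table}[ht]
\caption{\label{table:fields} Field content and charges.}
\begin{center}
\begin{tabular}{cccccccccc}
\br
 & $\ell$ & $e^c$ & $\mu^c$ & $\tau^c$ & $H$ & $\phit$ & $\phis$ & $\xi,\xi',\xi''$ & $\theta$\\
\mr
$A_4$ & 3 & 1 & $1''$ & $1'$ & 1 & 3 & 3 & $1,1',1''$ & 1\\
$Z_3$ & $\om$ & $\om^2$ & $\om^2$ & $\om^2$ & 1 & 1 & $\om$ & $\om$ & 1\\
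$Z_4$ & 1 & $-i$ & $-i$ & $-i$ & 1 & $i$ & 1 & 1 & 1\\
$U(1)_{FN}$ & 0 & 2 & 1 & 0 & 0 & 0 & 0 & 0 & $-1$\\
\br
\end{tabular}
\end{center}
\end{table}

We denote by $\chi$ any of the neutrino flavons $\phis$, $\xi$, $\xi'$, $\xi''$. The vacuum expectation values (VEVs) are treated as spurions, with
\beq
\frac{\mean{\phit}}{\La}=(\phi_1,\phi_2,\phi_3)\qquad
\mean{\phis}\propto(1,1,1)\qquad
\frac{\mean{\chi}}{\La}=O(u)\qquad
\frac{\mean{\theta}}{\La}=t\approx0.05\;,
\label{vev}
\eeq
where $u^2=|\phi_1|^2+|\phi_2|^2+|\phi_3|^2$. The neutrino flavons therefore preserve $S$. We do not require $\mean{\phit}$ to lie close to the direction $(1,0,0)$.

The LO charged lepton Lagrangian is
\beq
\cL_\ell=\frac{y_e}{\La^3}\theta^2e^cH^\dagger(\phit\ell)
+\frac{y_\mu}{\La^2}\theta\mu^cH^\dagger(\phit\ell)'
+\frac{y_\tau}{\La}\tau^cH^\dagger(\phit\ell)''+h.c.\;,
\label{Ll}
\eeq
and $y_\tau\approx1$ corresponds to $u\approx0.01$, our reference value. The Yukawa matrix, with rows labelled by the singlets, is $DC$, where
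\beq
D=\diag(y_et^2,y_\mu t,y_\tau)\qquad
C=\left(\begin{array}{ccc}
\phi_1&\phi_3&\phi_2\\
\phi_2&\phi_1&\phi_3\\
\phi_3&\phi_2&\phi_1
\end{array}\right)\;.
\eeq
The matrix $C$ satisfies $Cs_k=x_ks_k$ with $x_k=\phi_1+\om^k\phi_3+\om^{2k}\phi_2$. We define
\beq
p_k=\frac{|x_k|^2}{3u^2}\qquad
z=\sum_kp_k\om^k=\frac{\phi_1^*\phi_2+\phi_2^*\phi_3+\phi_3^*\phi_1}{u^2}\;,
\label{z}
\eeq
so that $p_0+p_1+p_2=1$. Our only assumption on the direction of $\mean{\phit}$ is that no $p_k$ is parametrically small, that is $C^{-1}=O(1/u)$. We will see that this agrees with the data.

We include all the higher order operators allowed by the symmetry, with coefficients of order one. Powers of $\theta^\dagger\theta$ only redefine the couplings. For the other insertions, table \ref{table:fields} gives the following counting.
\begin{itemize}
\item Neither $\phit^\dagger$ nor any flavon bilinear has the charges of $\phit$. The first corrections to eq.(\ref{Ll}) contain $\phit^2\phit^\dagger$, $(\phit^\dagger)^3$ or $\phit\chi^\dagger\chi$.
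\item No flavon is neutral, so the kinetic matrices are $1+O(u^2)$.
\item Neutrino mass operators without $\phit$ preserve $S$. The first ones with $\phit$ contain $\chi\phit^\dagger\phit$ and are of relative order $u^2$.
\end{itemize}
Canonical normalization multiplies the Yukawa matrix on both sides by matrices $1+O(u^2)$. By the Cholesky decomposition, the left factor $P$ can be chosen lower triangular. The hierarchy in $D$ then gives $D^{-1}PD=1+O(u^2)$. The complete Yukawa matrix in the canonical basis is therefore
\beq
Y=D\left[C+O(u^3)\right]\;.
\label{Y}
\eeq

To diagonalize $Y$ we orthonormalize its rows, starting from the last one. This gives
\beq
Y=rNQ\qquad
N=\left(\begin{array}{ccc}1&n_{12}&n_{13}\\0&1&n_{23}\\0&0&1\end{array}\right)+O(u^2)\;,
\label{rNQ}
\eeq
with $r$ diagonal, $Q$ unitary and $N$ upper triangular with unit diagonal. The $n_{ij}$ are fixed by
\beq
G=\frac{CC^\dagger}{u^2}=\left(\begin{array}{ccc}1&z^*&z\\z&1&z^*\\z^*&z&1\end{array}\right)\qquad
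\Gamma=\det G=1-3|z|^2+2\Re\,z^3=27p_0p_1p_2\;.
\eeq
Writing $c=\sqrt{1-|z|^2}$, they are
\beq
n_{12}=\frac{z^*-z^2}{\sqrt\Gamma}\qquad n_{13}=\frac{cz}{\sqrt\Gamma}\qquad n_{23}=\frac{z^*}{c}\;.
\label{n}
\eeq
Indeed, multiplying $\diag(\sqrt\Gamma/c,c,1)\,N$ by its adjoint and using $|z^*-z^2|^2=c^4-\Gamma$, one recovers $G$ at LO.

Now $Y^\dagger Y=Q^\dagger BQ$ with $B=N^\dagger|r|^2N$. Since the last row of $N$ is $(0,0,1)$, the matrix $B$ differs from $|r|^2$ by terms of order $|r_\mu|^2\|N-1\|$. The eigenvector of its largest eigenvalue is thus $(0,0,1)^T$, up to terms of order $|r_\mu/r_\tau|^2\|N-1\|$. Since the first column of $N^{-1}$ is $(1,0,0)^T$, the same argument applies to $B^{-1}$. It shows that the eigenvector of the smallest eigenvalue of $B$ is $(1,0,0)^T$, up to terms of order $|r_e/r_\mu|^2\|N-1\|$. Orthogonality fixes the remaining eigenvector. If we write $Y=V\hat YW^\dagger$, with $V$ and $W$ unitary and $\hat Y$ diagonal and positive, we can therefore choose
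\beq
W=Q^\dagger+O(\eps)\qquad\eps\equiv u^2+t^2|z|\;.
\label{W}
\eeq

The link with neutrino oscillations is the flavour content of the $S$-invariant state,
\beq
X_i=|(W^\dagger s_0)_i|^2\qquad(i=e,\mu,\tau)\;.
\eeq
At LO the matrix $m_\nu^\dagger m_\nu$ commutes with $S$, whose eigenvalue $+1$ is simple. Hence $s_0$ is a neutrino mass eigenstate. In the AF model it is the second one, so that
\beq
X_i=|U_{i2}|^2+O(u^2)\;.
\label{XU}
\eeq
Other possibilities are considered in section \ref{section:EFT}.

At LO the last row of $Q$ is the last row of $C/u$. The first column of $Q^\dagger$ is annihilated by the last two rows of $C$, and so it is parallel to $C^{-1}(1,0,0)^T=\sum_ks_k/(\sqrt3x_k)$. Up to $O(\eps)$ it follows that
\beq
X_\tau=p_0\qquad X_e=\frac{1/p_0}{1/p_0+1/p_1+1/p_2}\;.
\label{Xp}
\eeq
These relations can be inverted. With $\rho=p_0p_1+p_1p_2+p_2p_0$, they give $X_e=p_1p_2/\rho$ and $1-X_e=p_0(1-p_0)/\rho$, while $|z|^2=1-3\rho$. Therefore
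\beq
\rho=\frac{X_\tau(1-X_\tau)}{1-X_e}\qquad c^2=3\rho\qquad\Gamma=27X_eX_\tau\rho\;.
\label{invert}
\eeq
One column of the mixing matrix thus determines $z$ up to complex conjugation. Furthermore,
\beq
(p_1-p_2)^2=(1-X_\tau)^2-4X_e\rho=\frac{1-X_\tau}{1-X_e}\left(X_\mu-3X_eX_\tau\right)\;,
\eeq
so that a column without zeros is realized by some vacuum if and only if
\beq
X_\mu\geq3X_eX_\tau\qquad\textrm{or equivalently}\qquad X_\tau\leq\frac{1-X_e}{1+3X_e}\;.
\label{allowed}
\eeq
The best fit in eq.(\ref{column}) satisfies this condition. It corresponds to $p_0=0.32$, $\{p_1,p_2\}=\{0.50,0.18\}$ and $|z|=0.28$, so that $\eps<10^{-3}$ for $u=0.01$. An expansion to first order in $z$ would give $X_\mu=1/3$ and would miss this point.

The reactor angle is independent of $z$. With $\xi'$ and $\xi''$, $m_\nu$ is the most general symmetric matrix invariant under $S$, and every mixing matrix whose second column obeys eq.(\ref{allowed}) can be obtained. Even without them, the vacua $(x_0,x_1,x_2)=u(1,e^{i\zeta},e^{-i\zeta})$ all have $z=0$, while $\sin\theta_{13}=|\phi_2-\phi_3|/(\sqrt2u)=\sqrt{2/3}\,|\sin\zeta|$.

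Vacua of the type of eq.(\ref{vev}) can come from cross couplings between flavons, as proposed in \cite{PZ0}. For example, we can add the non negative terms
\beq
\lambda_1\left(\phit^\dagger\phit-v_T^2\right)^2+\lambda_2\left|(\phit^\dagger\phit)'-g\,(\phis^\dagger\phis)'\right|^2
\eeq
to any potential for the fields $\chi$ whose minimum preserves $S$. That minimum is unchanged, and the new terms vanish for $z=g|\mean{\phis}|^2/v_T^2$, which can be any point of the triangle with vertices $1$, $\om$, $\om^2$. Cross couplings in the triplet channel would instead shift $\mean{\phis}$ and have to be small. This is the usual alignment problem of $A_4$ models, which we do not address.

\subsection{The Supersymmetric Case}
With supersymmetry, eq.(\ref{Ll}) becomes a superpotential and $H^\dagger$ is replaced by the doublet $h_d$. Its corrections are holomorphic. The first ones contain $\phit\chi^3$ and are of relative order $u^3$. The kinetic matrices are still $1+O(u^2)$, and the entries which mix two lepton singlets carry at least one power of $t$. All the previous formulae apply.


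\section{Effective Operator Analysis}
\label{section:EFT}

As in \cite{FHLM,Merlo}, we assume that the moments and the radiative decays are dominated by
\beq
\cL_{dip}=i\frac{e}{M^2}{e^c}^TH^\dagger\sigma\cdot F\,\cM\,\ell+h.c.\;,
\eeq
where $e^c$ stands for the three singlets and $\cM$ is a function of the spurions. We neglect the QED running between the lepton masses, an effect of a few percent. In the mass basis the dipole matrix is $\hat\cM=V^\dagger\cM W$, and it is convenient to use
\beq
J=\hat Y^{-1}\hat\cM=W^\dagger Y^{-1}\cM W\;.
\eeq
The standard expressions for the observables, eqs.(6) and (7) of \cite{FHLM}, then read
\beq
\delta a_i=\frac{2m_i^2}{M^2}\Re\,J_{ii}\qquad d_i=\frac{e\,m_i}{M^2}\Im\,J_{ii}\;,
\label{moments}
\eeq
\beq
R_{ij}\equiv\frac{BR(\ell_i\to\ell_j\gamma)}{BR(\ell_i\to e\nu_i\bar\nu_e)}
=\frac{48\pi^3\alpha}{G_F^2M^4}\left(|J_{ij}|^2+\frac{m_j^2}{m_i^2}|J_{ji}|^2\right)\;.
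\label{rates}
\eeq

The dipole operators have the same flavour quantum numbers as the Yukawa ones. At LO they follow from eq.(\ref{Ll}) with new complex coefficients $\beta_i$ in place of $y_i$, and their corrections obey the same counting. Defining $K=\diag(\ka_e,\ka_\mu,\ka_\tau)$ with $\ka_i=\beta_i/y_i$, we have $\cM=D[KC+O(u^3)]$ in the canonical basis. Since $K$ commutes with $D$, eq.(\ref{Y}) gives
\beq
\cM=KY+Y\,O(u^2)\;.
\label{KY}
\eeq
Inserting eqs.(\ref{rNQ}) and (\ref{W}), we find that $r$ and $Q$ drop out:
\beq
J=N^{-1}KN+O(\eps)\;.
\eeq
Up to $O(\eps)$, the diagonal entries are $J_{ii}=\ka_i$ and those above the diagonal are
\bea
J_{e\mu}&=&n_{12}(\ka_e-\ka_\mu)\nn\\
J_{\mu\tau}&=&n_{23}(\ka_\mu-\ka_\tau)\label{upper}\\
J_{e\tau}&=&n_{13}(\ka_e-\ka_\mu)+(n_{13}-n_{12}n_{23})(\ka_\mu-\ka_\tau)\;.\nn
\eea

The entries below the diagonal need a finer estimate, because no mass ratio multiplies them in eq.(\ref{rates}). From eq.(\ref{KY}) we also have
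\beq
J_{ij}=\frac{m_j}{m_i}(V^\dagger KV)_{ij}+O(u^2)\;.
\label{normal}
\eeq
Let $m_i>m_j$. The computation leading to eq.(\ref{upper}), with $K^\dagger$ in place of $K$, shows that $(V^\dagger K^\dagger V)_{ji}$ is of order $(|z|+u^2)m_j/m_i$. Its complex conjugate is $(V^\dagger KV)_{ij}$, and so
\beq
J_{ij}=O\left(|z|\frac{m_j^2}{m_i^2}\right)+O(u^2)\qquad(m_i>m_j)\;.
\label{lower}
\eeq
The depletion below the diagonal found in \cite{FHLM} thus holds here without supersymmetry and for a misalignment of any size.

Eq.(\ref{upper}) can be checked against \cite{KOTY}. Their triplet tends to $(1,1-\sqrt3,-2+\sqrt3)$, which has $z=-1/2$. In this limit we get $|J_{\mu\tau}|=|\ka_\mu-\ka_\tau|/\sqrt3$ and $J_{e\tau}/J_{e\mu}=(\ka_e+\ka_\mu-2\ka_\tau)/[\sqrt3(\ka_e-\ka_\mu)]$, in agreement with their eqs.(3.18) and (3.19).

We can now remove all the parameters of the Lagrangian. By eq.(\ref{n}), $1+|n_{12}|^2=c^4/\Gamma$ and $1+|n_{23}|^2=1/c^2$. Then eq.(\ref{invert}) gives, up to $O(\eps)$,
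\beq
\Om_{\mu e}\equiv|n_{12}|^2=\frac{1-X_\tau}{3X_e(1-X_e)}-1\qquad
\Om_{\tau\mu}\equiv|n_{23}|^2=\frac{1-X_e}{3X_\tau(1-X_\tau)}-1\;.
\label{Omega}
\eeq
By eq.(\ref{moments}), the differences of the $\ka_i$ are measured by
\beq
\De_{ij}\equiv\delta a_i-\frac{m_i^2}{m_j^2}\delta a_j+i\,\frac{2m_i}{e}\left(d_i-\frac{m_i}{m_j}d_j\right)=\frac{2m_i^2}{M^2}(J_{ii}-J_{jj})\;,
\eeq
which vanishes when the moments follow the naive scaling with the lepton masses \cite{GPP}. For $\mu\to e\gamma$ and $\tau\to\mu\gamma$ we arrive at our main result,
\beq
R_{ij}=\frac{12\pi^3\alpha}{G_F^2m_i^4}\,\frac{m_j^2}{m_i^2}
\left[\sqrt{\Om_{ij}}\,|\De_{ij}|+O\left(\eps\,\frac{2m_i^2}{M^2}\right)\right]^2
+\frac{48\pi^3\alpha}{G_F^2M^4}|J_{ij}|^2\;,
\label{main}
\eeq
whose leading term reduces to eq.(\ref{new}). The last term describes the opposite chirality and is controlled by eq.(\ref{lower}). It is negligible when $u^2\ll(m_j/m_i)\sqrt{\Om_{ij}}\,|\ka_i-\ka_j|$. For $u=0.01$, unit coefficients and the best fit angles, it is about $0.5\%$ of $BR(\mu\to e\gamma)$. For larger $u$ it can dominate, but it is never negative, so the first term remains a lower bound.

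The third decay is also determined. From eq.(\ref{n}) we have $n_{13}-n_{12}n_{23}=n_{12}^*/c$. Hence, up to $O(\eps)$,
\beq
|J_{e\tau}|=\left|\sqrt{\Om_{\tau\mu}(1+\Om_{\mu e})}\,(J_{ee}-J_{\mu\mu})
+e^{i\psi}\sqrt{\Om_{\mu e}(1+\Om_{\tau\mu})}\,(J_{\mu\mu}-J_{\tau\tau})\right|\;.
\eeq
The two coefficients in the last line of eq.(\ref{upper}) differ by $n_{12}n_{23}$, so the law of cosines gives
\beq
\cos\psi=\frac{\Om_{\mu e}+\Om_{\tau\mu}+\Om_{\mu e}\Om_{\tau\mu}}
{2\sqrt{\Om_{\mu e}\Om_{\tau\mu}(1+\Om_{\mu e})(1+\Om_{\tau\mu})}}\;.
\eeq
Only the sign of $\psi$, which flips under $z\to z^*$, is left open.

The entry $X_\tau$ depends on the poorly known $\theta_{23}$ and $\delta$, but eq.(\ref{allowed}) allows us to eliminate it. The function $\Om_{\mu e}$ decreases with $X_\tau$. The same is true of $\Om_{\tau\mu}$ for $X_\tau\leq1/2$, which eq.(\ref{allowed}) guarantees when $X_e\geq1/5$. Substituting the largest allowed $X_\tau$, we find
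\beq
\Om_{\mu e}\geq\frac{(1-3X_e)^2}{3(1-X_e)(1+3X_e)}\qquad
\Om_{\tau\mu}\geq\frac{(1-3X_e)^2}{12X_e}\;,
\label{floor}
\eeq
where the first inequality holds for any $X_e$ and the second for $X_e\geq1/5$. Both are optimal, since they become equalities for $p_1=p_2$, for instance when $\phi_2=\phi_3$. With the central value of $|U_{e2}|^2$, the leading term of eq.(\ref{main}) gives
\bea
BR(\mu\to e\gamma)&\geq&3.75\times10^9\,\Om_{\mu e}|\De_{\mu e}|^2\;\geq\;1.1\times10^7\,|\De_{\mu e}|^2\label{numbers}\\
BR(\tau\to\mu\gamma)&\geq&1.26\times10^6\,\Om_{\tau\mu}|\De_{\tau\mu}|^2\;\geq\;4.3\times10^3\,|\De_{\tau\mu}|^2\;.\nn
\eea
No choice of $\mean{\phit}$ can then switch off these decays. At LO they vanish only if the corresponding moments obey naive scaling.

Eqs.(\ref{Omega}) and (\ref{floor}) make no use of the neutrino mass matrix, which enters only through eq.(\ref{XU}). The bound on $\Om_{\mu e}$ grows as $X_e$ moves away from $1/3$, and it extends to three further situations.
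\begin{itemize}
\item If $s_0$ is the first or the third neutrino, then $X_e=0.68$ or $0.022$, and $\Om_{\mu e}>0.27$.
\item Suppose that the second neutrino is rotated away from $s_0$ by an angle $\eta$, through a shift of $\mean{\phis}$, running effects, or higher order terms enhanced by the small solar splitting. The triangle inequality for angles gives $\arccos\sqrt{X_e}\geq\arccos|U_{e2}|-\eta$. A non vanishing bound survives for $\eta<2.2^\circ$.
\item Suppose that the neutrino sector preserves the first TB column, $(2,-1,-1)^T/\sqrt6$, instead of the second. This vector is orthogonal to $s_0$, so $X_e\leq1-|U_{e1}|^2=0.319$ and $\Om_{\mu e}\geq4.8\times10^{-4}$. In this case the present deviation from $1/3$ is only about $2.6\sigma$.
\end{itemize}

We now use $BR(\mu\to e\gamma)<1.5\times10^{-13}$ \cite{MEG} and $BR(\tau\to\mu\gamma)<4.2\times10^{-8}$ \cite{Belle}, which imply
\beq
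\sqrt{\Om_{\mu e}}\,|\De_{\mu e}|<6.3\times10^{-12}\qquad
\sqrt{\Om_{\tau\mu}}\,|\De_{\tau\mu}|<1.8\times10^{-7}\;.
\label{limits}
\eeq
For $\eps=10^{-3}$, the quantity $2\eps m_i^2/M^2$ in eq.(\ref{main}) is less than a sixth of these numbers when $M>5$ TeV and $M>0.5$ TeV, respectively. The limit $|d_e|<4.1\times10^{-30}$ e\,cm \cite{JILA} makes the electron term in $\Im\,\De_{\mu e}$ negligible, so eq.(\ref{limits}) bounds $d_\mu$ directly. The results are in table \ref{table:bounds}.

\begin{table}[ht]
\caption{\label{table:bounds} LO upper limits from eq.(\ref{limits}), with $X_i=|U_{i2}|^2$. The last two rows use eq.(\ref{floor}) and hold for any $\theta_{23}$ and $\delta$.}
\begin{center}
\begin{tabular}{lccccc}
\br
input & $\Om_{\mu e}$ & $\Om_{\tau\mu}$ & $|\De_{\mu e}|$ & $|d_\mu|$ [e\,cm] & $|\De_{\tau\mu}|$\\
\mr
best fit & $0.091$ & $0.082$ & $2.1\times10^{-11}$ & $2.0\times10^{-24}$ & $6.4\times10^{-7}$\\
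central $\theta_{12},\theta_{13}$ & $\geq0.0030$ & $\geq0.0034$ & $1.2\times10^{-10}$ & $1.1\times10^{-23}$ & $3.1\times10^{-6}$\\
$3\sigma$ intervals & $\geq0.00082$ & $\geq0.00087$ & $2.2\times10^{-10}$ & $2.1\times10^{-23}$ & $6.2\times10^{-6}$\\
\br
\end{tabular}
\end{center}
\end{table}

The limit on $d_\mu$ holds for arbitrary phases of the $\beta_i$, even if $d_e$ is small by accident. It is more than three orders of magnitude below the direct bound, $1.1\times10^{-19}$ e\,cm \cite{muEDM}. It is also below the sensitivity of $6\times10^{-23}$ e\,cm planned at PSI \cite{PSI}, where the model therefore predicts no signal. The real part of $\De_{\mu e}$ gives $|\delta a_e-(m_e/m_\mu)^2\delta a_\mu|<5.2\times10^{-15}$.

For $|\ka_\mu-\ka_e|=1$, the first two rows of the table correspond to $M>33$ TeV and $M>14$ TeV. For comparison, the estimates of \cite{Merlo} with unit coefficients and $|u|\approx\theta_{13}$ would now require about 330 TeV in the general case and 130 TeV in the supersymmetric one. These figures refer to the dipole operators. Four-lepton operators have independent coefficients and can give stronger limits on their own scale through $\mu\to3e$ \cite{FP}.

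The electron EDM requires $M>1600\,|\Im\,J_{ee}|^{1/2}$ TeV. A known way to weaken such a bound is to break CP only through the flavour spurions \cite{NR,DEPS}, and here its effect follows from eq.(\ref{normal}). If $y_i$ and $\beta_i$ are real, $V^\dagger KV$ is Hermitian. Then
\beq
\Im\,J_{ii}=O(u^2)
\label{EDM}
\eeq
for arbitrary complex VEVs, and hence for any Dirac phase. For $u=0.01$ the bound falls to about 16 TeV, comparable with the one from $\mu\to e\gamma$.

\subsection{The Supersymmetric Case}
Following \cite{FHLM,Merlo}, we now take the dipole operators to be holomorphic in the flavons. This is an assumption on the soft terms, which need not hold in a given spectrum \cite{FHLM2}.

Before canonical normalization we then have $\cM=KY+Y\,O(u^3)$. Normalizing the doublets preserves this relation. Normalizing the singlets replaces $K$ by $PKP^{-1}=K+L$, where $L=O(tu^2)$ is strictly lower triangular. Since $D^{-1}LD=O(t^2u^2)$, in the canonical basis
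\beq
\cM=KY+Y\,O(u^3+t^2u^2)\;.
\eeq
The same replacement $u^2\to u^3+t^2u^2$ follows in eqs.(\ref{normal}), (\ref{lower}) and (\ref{EDM}). The first term of eq.(\ref{old}) is therefore reduced from $u^4$ to $u^4(u+t^2)^2$, while the second one is fixed by eq.(\ref{main}). For real couplings and $u=0.01$, the electron EDM allows $M\approx2$ TeV.

Our computation also applies to the supersymmetric model of \cite{FHLM,Merlo}, without $Z_4$. There $\mean{\phit}/\La=(u+c_1u^2,c_2u^2,c_2u^2)$ with complex $u$. The operators of relative order $u$ are diagonal at that order and can be absorbed in $D$ and $K$, so eqs.(\ref{Y}) and (\ref{KY}) still hold. Eq.(\ref{z}) gives $z=2\Re(c_2u)+O(u^2)$, and the second coefficient in eq.(\ref{old}) is, to lowest order,
\beq
|\tilde w^{(2)}u\,\delta a_\mu|=2|\Re(c_2u)|\,|\De_{\mu e}|\;.
\eeq
By eq.(\ref{Xp}), $X_e=(1-2z)/3+O(u^2)$ in this vacuum. The charged lepton contribution to $\theta_{13}$ is proportional to $\phi_2-\phi_3$ and vanishes at first order. Already in that model, therefore, this term measures the charged lepton correction to the solar angle. It cannot be read from the data there, because without $Z_4$ eq.(\ref{XU}) is corrected at order $u$.


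\section{Conclusions}
\label{section:conclusions}

When the charged lepton masses and dipoles are linear in a single $A_4$ triplet, as the $Z_4$ factor ensures at LO, the radiative decay rates depend on the vacuum only through one complex number. If the neutrino sector preserves $S$, oscillation experiments measure this number up to conjugation. The order of magnitude estimate of eq.(\ref{old}) then becomes a relation among observables, eq.(\ref{main}), valid with or without supersymmetry and to all orders in the misalignment. It leaves $\theta_{13}$ free. The measured solar angle forces $\mu\to e\gamma$ and $\tau\to\mu\gamma$ to occur unless the dipole moments obey naive scaling, with the optimal bounds of eq.(\ref{floor}). The framework can be tested by a measurement of $\theta_{23}$ and $\delta$, through eq.(\ref{allowed}), and by the search for the muon EDM, which should not exceed about $2\times10^{-23}$ e\,cm.


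\end{document}
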